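# The Parameterised Complexity of Integer Two-Commodity Flow on Grids and Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Mannens, Oostveen, Pandey and van Leeuwen proved that Integer 2-Commodity Flow with unary capacities is XNLP-complete parameterised by pathwidth and XALP-complete parameterised by treewidth. We show that the undirected problem is XNLP-complete already on $h\times n$ grids with the terminals in the four corners, parameterised by $h$. Both completeness results also hold on planar graphs, directed or undirected, with unit capacities and all terminals on the outer face. For binary capacities, we show that the directed problem is NP-complete on planar graphs of treewidth 3 and pathwidth 4. The previous bound was 13, and treewidth 3 is optimal unless P = NP.

On the algorithmic side, we solve the undirected problem with binary capacities in polynomial time for every fixed treewidth. Unless P = NP, this refutes a conjecture of the same authors. We also confirm their conjecture that the problem is fixed-parameter tractable by vertex cover number.

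## 1 Introduction

In the Integer Multicommodity Flow problem, several commodities share a capacitated network, and each must send a prescribed number of indivisible units from its source to its sink. Two commodities suffice for NP-hardness [9]. Naves [14] proved that this remains true on planar graphs with all terminals on the outer face. His instances are grid-like and grow in both dimensions, so their treewidth is unbounded.

For a fixed number of commodities and unary capacities, the problem is in XP parameterised by treewidth [18]. Bodlaender et al. [4] determined its exact complexity for two commodities: it is XNLP-complete for pathwidth and XALP-complete for treewidth. For binary capacities, they proved NP-completeness at pathwidth 13 for two commodities in directed graphs, and at pathwidth 18 for three commodities in undirected graphs. They asked about planar graphs and about smaller widths.

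The reductions in [4] connect the terminals directly to gadgets all over the network, and do not yield planar graphs. Bodlaender and Szilágyi [5] have since obtained planar hardness results for other problems, including Binary CSP on grids and All-or-Nothing Flow. In those problems, a single edge can already express a discrete choice. In ours, an edge only imposes an upper bound. This leads to the question:

> *Does Integer 2-Commodity Flow become easier when a network of small width is also planar, or even a grid?*

### 1.1 Our Setting and Contributions

Table 1 compares our results with those of [4], which to our knowledge were the best known.

| Setting | Bodlaender et al. [4] | This paper |
|---|---|---|
| unary, pathwidth | XNLP-complete | also on undirected grids and planar digraphs |
| unary, treewidth | XALP-complete | also on planar graphs and digraphs |
| binary, directed | NP-complete at pathwidth 13 | at treewidth 3 and pathwidth 4, planar |
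| binary, undirected | conjectured NP-complete at bounded pathwidth | polynomial at bounded treewidth |
| vertex cover | conjectured FPT | FPT, even for treedepth |

*Table 1: Results for two commodities.*

Our main results strengthen the four completeness theorems of [4].

**Theorem 1.1.** *Undirected Integer 2-Commodity Flow with unary capacities is XNLP-complete on $h\times n$ grids, parameterised by $h$, even if $s_1,t_1$ are opposite corners and $s_2,t_2$ are the other two corners. Under the Exponential Time Hypothesis (ETH), such instances $I$ cannot be solved in time $f(h)|I|^{o(h)}$ for any computable $f$.*

**Theorem 1.2.** *On planar graphs with unit capacities and all terminals on the outer face, both Integer 2-Commodity Flow and Undirected Integer 2-Commodity Flow are XNLP-complete parameterised by pathwidth and XALP-complete parameterised by treewidth.*

Theorem 1.1 also gives hardness for bandwidth, cutwidth and outerplanarity, at maximum degree 4. We cannot expect hardness with both bounded degree and unit capacities, since Edge Disjoint Paths is FPT by treewidth plus maximum degree [10].

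In our reduction, the horizontal and vertical cuts of the grid are almost tight. At selected crossings, parity forces one of the two cuts to waste capacity. Horizontal cuts then act as counters and vertical cuts as clauses. Tight cuts and parity are also central in [14]. We handle them with dual potentials, as in Hassin [11], and with the classical passage to the sum and difference of the two flows [15]. Our counter programs are in the spirit of the counter machines of [3].

Next, we consider binary capacities.

**Theorem 1.3.** *Integer 2-Commodity Flow with binary capacities is NP-complete on planar digraphs that have treewidth at most 3 and pathwidth at most 4.*

**Corollary 1.4.** *Undirected Integer 3-Commodity Flow with binary capacities is NP-complete on graphs of pathwidth at most 11.*

Here we build networks that evaluate sums of floor functions, and use the Chinese remainder encoding of Stockmeyer and Meyer [16]. Such sums are a known source of hardness in scheduling [8].

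Two undirected commodities behave differently.

**Theorem 1.5.** *An instance $I$ of Undirected Integer 2-Commodity Flow with binary capacities on an $n$-vertex graph $G$ can be solved in time $n^{O(\operatorname{tw}(G))}+|I|^{O(1)}$.*

By Theorem 1.1, the exponent is optimal up to a constant factor under ETH. Two simpler results complete the picture.

**Proposition 1.6.** *Integer 2-Commodity Flow with binary capacities is solvable in polynomial time on digraphs of treewidth at most 2.*

**Proposition 1.7.** *Integer $\ell$-Commodity Flow with binary capacities, directed or undirected, is FPT parameterised by $\ell$ plus treedepth.*

Proposition 1.6 is close to classical work on unimodular multicommodity networks [17]. We claim no novelty for it, and include it to show that treewidth 3 is optimal. Proposition 1.7 is a direct application of block-structured integer programming [13], which was used for multicommodity flows in [12].

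## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. All intervals are intervals of integers.

### 2.1 Multicommodity Flow Problems

An instance consists of a graph $G=(V,E)$, capacities $c:E\to\mathbb N_0$, and a source $s_i$, sink $t_i$ and demand $d_i$ for each $i\in[\ell]$. Let $b^i$ be $d_i$ at $s_i$, $-d_i$ at $t_i$, and zero elsewhere. For $f:E\to\mathbb Z$, let $\partial f(v)$ be the net outflow at $v$.

In Integer $\ell$-Commodity Flow, $G$ is directed. We ask for $f^1,\dots,f^\ell:E\to\mathbb N_0$ with $\partial f^i=b^i$ and $\sum_i f^i\le c$. In the undirected problem, we fix an arbitrary orientation, allow negative values, and require $\sum_i|f^i|\le c$.

### 2.2 Parameters

We use the standard definitions of treewidth and pathwidth, ignoring arc directions. In the completeness results, a decomposition is part of the input. The *treedepth* $\operatorname{td}(G)$ is the least number of levels of a rooted forest on $V$ in which every edge of $G$ joins a vertex to one of its ancestors. It exceeds the vertex cover number by at most one.

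### 2.3 XNLP and XALP

XNLP contains the problems solvable non-deterministically in time $f(k)|I|^{O(1)}$ and space $f(k)\log|I|$, for computable $f$. For XALP, the machine also has a stack that does not count towards the space bound. Hardness refers to parameterised logspace reductions. We start from the following problem.

> **Tree-Chained Multicoloured Clique**
>
> **Input:** A tree $\mathcal T$ of maximum degree 3, and a graph whose vertices are partitioned into classes $V_{t,j}$, for $t\in V(\mathcal T)$ and $j\in[k]$.
>
> **Parameter:** $k$.
>
> **Question:** Can one choose a vertex from each class so that any two vertices chosen at equal or adjacent nodes of $\mathcal T$ are adjacent?

**Theorem 2.1.** *This problem is XALP-complete [2], and XNLP-complete when $\mathcal T$ is a path [3]. When $\mathcal T$ is a single node, it has no $f(k)|I|^{o(k)}$-time algorithm under ETH [6].*

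**Theorem 2.2 ([4]).** *With unary capacities, Integer 2-Commodity Flow and its undirected version are in XNLP parameterised by pathwidth, and in XALP parameterised by treewidth.*

## 3 Hardness results

We treat unary capacities first and binary capacities second. In each case, the gadgets precede the reductions.

### 3.1 Unary Capacities

We translate the clique problem into a counter program, the program into a labelling problem on a plane graph, and the labelling problem into a flow problem on the dual.

A *program* has an even number $K$ of registers. It is a rooted tree of instructions, executed from the leaves to the root. Each instruction computes a state $(r_1,\dots,r_K)\in\mathbb N_0^K$ from the states of its children.

- $\mathsf{start}$ has no children and produces the zero state.
- $\mathsf{pay}(X,Y)$, for non-empty $X,Y\subseteq[K]$, has one child. It chooses $i\in X$ and $j\in Y$ and increments each register in the set $\{i,j\}$. If $i=j$, there is only one increment.
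- $\mathsf{check}(i,\beta)$, for $\beta\in\mathbb N_0$, has one child. It requires $r_i\le\beta$ and resets $r_i$ to zero.
- $\mathsf{join}$ has a *lower* and an *upper* child. It requires that the registers $i>K/2$ are zero in the lower child and that the registers $i\le K/2$ are zero in the upper child. It produces the sum of the two states.

A run is *accepting* if all requirements hold and the state at the root is zero. The *size* of the program is $K$ plus the number of instructions plus the sum of all bounds $\beta$.

#### 3.1.1 Gadgets

**Branch and Fork Gadgets.** For registers $i\notin\{j,j'\}$, define
$$
\begin{aligned}
\mathsf{branch}(i;j,j')&:\quad \mathsf{pay}(\{i,j,j'\},\{i,j,j'\});\ \mathsf{check}(i,1),\\
\mathsf{fork}(i;j,j')&:\quad \mathsf{pay}(\{i,j\},\{i,j'\});\ \mathsf{check}(i,1).
\end{aligned}
$$
We write $\mathsf{move}(i;j)$ for $\mathsf{fork}(i;j,j)$.

If $r_i=0$, either gadget can leave the state unchanged by choosing $i$ twice. If $r_i>0$, choosing $i$ would fail the check. A branch must then increment at least one of $j,j'$, and a fork must increment both. If $r_i=1$, the fork can do so, and the branch can increment exactly one of $j,j'$, whichever we wish.

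**Selector Gadget.** Reserve three *scratch* registers $x,y,z$. Let $a^1,\dots,a^s$ be non-negative integer vectors indexed by the other registers. Their *Selector* is the following sequence.

1. Execute $\mathsf{pay}(\{x\},\{x\})$.
2. For $j=1,\dots,s$, execute the following *round*:
   - $\mathsf{branch}(x;y,z)$ and $\mathsf{move}(z;x)$;
   - for each non-scratch register $i$, $a^j_i$ repetitions of $\mathsf{fork}(y;z,i)$ followed by $\mathsf{move}(z;y)$;
   - $\mathsf{check}(y,1)$.
3. Execute $\mathsf{check}(x,0)$.

**Lemma 3.1.** *Every execution of the Selector that passes its checks adds at least $a^j$, coordinatewise, for some $j$. Conversely, if the scratch registers are initially zero, then for each $j$ some such execution adds exactly $a^j$ and leaves the scratch registers zero.*

*Proof.* Register $x$ is positive after Step 1 and zero before Step 3. Hence some round $j$ begins with $r_x>0$ and ends with $r_x=0$. Its branch cannot increment $z$, as the following move would make $x$ positive for the rest of the round. So it increments $y$. By induction, $y$ is positive before each $\mathsf{fork}(y;z,i)$ of this round, and at least $a^j$ is added.

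For the converse, let the branch increment $z$ in the rounds before $j$, and $y$ in round $j$. Execute every branch, fork and move whose first register is zero without changing the state. ∎

**Lemma 3.2.** *Given an instance of Tree-Chained Multicoloured Clique, we can compute in logarithmic space a program with $K=6k+8$ registers that has an accepting run if and only if the instance has a solution. If $\mathcal T$ is a path, the program has no join.*

*Proof.* Number the vertices $1,\dots,n$. A *cell* is a pair of registers. Reserve $k$ *lower* cells among the first $K/2$ registers and $k$ *upper* cells among the last $K/2$. The remaining $2k+8$ registers accommodate $k$ *working* cells, two *spare* cells, and the scratch registers.

To *write* $v$ to a cell is to add $(v,n-v)$. To *read* $v$ is to add $(n-v,v)$. Each of the following operations is a Selector with one vector for every allowed choice of vertices, followed by $\mathsf{check}(\cdot,n)$ on both registers of each cell that is read.

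- *Guess:* write a vertex of a given class to a cell.
- *Transfer:* read a vertex from one cell and write the same vertex to another.
- *Erase:* read a vertex from a cell.
- *Test:* read two adjacent vertices from two given cells and write them to the spare cells. Afterwards, two transfers return them.

Root $\mathcal T$ at a node of degree at most one. Where a node has two children, call one lower and the other upper. The program for a node $t$ begins with $\mathsf{start}$, with the program of its only child, or with the join of the programs of its two children. It continues as follows.

1. Guess a vertex of $V_{t,j}$ into the $j$th working cell, for each $j\in[k]$.
2. Test all pairs of working cells, and all pairs of a working cell and a cell filled by a child.
3. Erase the cells filled by the children.
4. If $t$ is the root, erase the working cells. Otherwise, transfer them to the upper cells if $t$ is an upper child, and to the lower cells if not.

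Given a solution, use the exact executions from Lemma 3.1. Every cell that is read reaches $(n,n)$ and is reset, and all unused registers are zero. So the run accepts.

Conversely, consider an accepting run. Lemma 3.1 assigns a choice of vertices to each operation. After $v$ is written to a cell, the cell is at least $(v,n-v)$ until it is next checked. If $v'$ is read from it, the checks give $v+(n-v')\le n$ and $(n-v)+v'\le n$, so $v'=v$. Thus the tests are applied to the guessed vertices, which therefore form a solution.

The program can be output with a constant number of counters during an Euler tour of $\mathcal T$. ∎

#### 3.1.2 Reduction for Undirected Graphs

Fix a program, and let $U$ be twice its size. We build a plane digraph $D$ whose arcs are red, blue or black. It has arc weights $w\ge0$, vertex parities $\varepsilon\in\{0,1\}$, and four *pins* $\mathsf L,\mathsf B,\mathsf R,\mathsf T$ (left, bottom, right, top).

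**Columns.** A *column* has one vertex in each of the rows $0,\dots,2K$. Row $2i-1$ will represent register $i$. Each instruction has a *state column*. An instruction $\mathsf{pay}(X,Y)$ also has two *clause columns*, for $X$ and for $Y$. These are placed in this order between the state column of its child and its own. The columns thus form a rooted tree. Number its leaves $1,\dots,\lambda$, with lower subtrees before upper subtrees.

**Blue arcs.** Create *hubs* $\mathsf H_0=\mathsf B,\ \mathsf H_1,\dots,\mathsf H_{\lambda-1},\ \mathsf H_\lambda=\mathsf T$. For a column whose subtree has the leaves $i,\dots,j$, add a blue path from $\mathsf H_{i-1}$ through its rows $0,\dots,2K$ to $\mathsf H_j$.

**Red arcs.** Add red arcs from $\mathsf L$ to all vertices of the leaf columns, and from all vertices of the root column to $\mathsf R$. From row $\rho$ of each non-root column, add a red arc to row $\rho$ of its parent. The exception is a join: there the arc goes to row $\min(\rho,K)$ from the lower child, and to row $\max(\rho,K)$ from the upper child.

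**Weights and parities.** All weights and parities are zero, apart from the following.

- In a clause column for a set $X$, put $\varepsilon=1$ in the rows $2i-1$ with $i\in X$. The blue arc leaving row $2K$ has weight $2(|X|-1)$.
- In the state column of $\mathsf{check}(i,\beta)$, the red arc entering row $2i-1$ has weight $2\beta$. The arc from row $2i-1$ to row $2i$ is black instead of blue.

**Embedding.** Draw the tree of columns with its root on the right and its leaves on the left, numbered from the bottom up. Thicken it to a ribbon with the columns as cross-sections. The red arcs respect the order of the rows, so they do not cross. Put $\mathsf L,\mathsf B,\mathsf R,\mathsf T$ to the left of, below, to the right of, and above the ribbon. For $0<i<\lambda$, put the *inner* hub $\mathsf H_i$ in the gap between the branches leading to leaves $i$ and $i+1$. Both ends of every column face the hubs to which they are joined. So $D$ is plane, with the pins on the outer face in the stated cyclic order.

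For an arc $uv$ and a function $\psi$ on the vertices, write $\Delta\psi=\psi(v)-\psi(u)$. A *valid labelling* is a pair $\gamma,\eta:V(D)\to\mathbb Z$ such that:

- (L1) $\gamma=\eta=0$ at the pins;
- (L2) $\gamma+\eta\equiv\varepsilon\pmod 2$ at every vertex;
- (L3) $\Delta\gamma\ge-w$ on red arcs, $\Delta\eta\ge-w$ on blue arcs, and $\Delta\gamma=\Delta\eta=0$ on black arcs.

**Lemma 3.3.** *If the program has an accepting run, then $D$ has a valid labelling with values in $[0,U]$. If $D$ has any valid labelling, then the program has an accepting run.*

*Proof.* Take an accepting run. Put $\gamma=0$ at pins, at hubs and in even rows. In row $2i-1$ of each state column, put $\gamma=2r_i$, where $r$ is the state produced by that instruction.

Consider a pay instruction that receives the state $r$ and chooses $i$ for its first clause column and $j$ for its second. Put $\gamma=2r_i+1$ in row $2i-1$ of the first column, and $\gamma=2r_j+1$ in row $2j-1$ of the second. Elsewhere, the first column copies $\gamma$ from the preceding state column, and the second copies it from the following one. Then $\gamma$ is non-decreasing along these rows. In each clause column, it is odd exactly in the row of the register chosen for that column.

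Put $\eta=0$ at pins, at hubs and in state columns. In a clause column for $X$, start with $\eta=0$ in row 0. For each register of $X$ other than the chosen one, increase $\eta$ by one on entering its row and by one on leaving it. The value in row $2K$ is $2(|X|-1)$. Now (L1), (L2) and the blue constraints hold. The remaining red and black constraints follow from the requirements of the run and the resets. All values lie in $[0,U]$.

Conversely, take a valid labelling. As $K$ is even, every vertex in an even row lies on a red path of weight zero from $\mathsf L$ to $\mathsf R$. Along this path $\gamma$ is non-decreasing from 0 to 0. So $\gamma=0$ in even rows.

Likewise, the leaf columns form a blue path of weight zero from $\mathsf B$ to $\mathsf T$ through all hubs. So $\eta=0$ at the hubs, and then also in every state column. By (L2), $\gamma$ is even in state columns and $\eta$ is even in even rows.

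In a clause column for $X$, the label $\eta$ is non-decreasing and lies in $[0,2(|X|-1)]$. If it is odd in row $2i-1$, it grows by at least two from row $2i-2$ to row $2i$. This cannot happen for all $i\in X$. So for some $i\in X$, the label $\eta$ is even in row $2i-1$, and $\gamma$ is odd there by (L2). Choose such an $i$ in every clause column. These choices define a run.

We show by induction that its requirements hold, and that $2r_i$ is at most the value of $\gamma$ in row $2i-1$ of the current state column.

- At a start, the arcs from $\mathsf L$ give $\gamma\ge0$.
- At a pay, $\gamma$ is non-decreasing along each row between the two state columns. In a chosen row, it is even at both ends and odd in between. So it grows by at least two.
- At $\mathsf{check}(i,\beta)$, the black arc forces $\gamma=0$ in row $2i-1$. The preceding value in that row is therefore at most $2\beta$, so $r_i\le\beta$ before the reset. In the other rows, $\gamma$ does not decrease.
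- At a join, each register that must be zero has its row connected to row $K$, where $\gamma=0$. So it is zero. The other registers keep their rows.

Finally, the arcs to $\mathsf R$ show that the state at the root is zero. ∎

To express (L3) by capacities, we need two coordinates.

**Lemma 3.4.** *We can compute in logarithmic space a polynomially bounded integer $Q$ and functions $a,b:V(D)\to[0,Q]$ such that:*

- *$(a,b)$ equals $(0,0),(0,Q),(Q,Q),(Q,0)$ at $\mathsf L,\mathsf B,\mathsf R,\mathsf T$, respectively;*
- *$\Delta a\ge1$ and $\Delta b\ge1$ on red arcs;*
- *$\Delta a\ge1$ and $\Delta b\le-1$ on blue arcs;*
- *$\Delta a=\Delta b=0$ on black arcs.*

*Proof.* Assign each inner hub $\mathsf H_i$ to the join where the branches of leaves $i$ and $i+1$ meet. List the columns and inner hubs in post-order, using at each join the order: lower subtree, hub, upper subtree, join column. Let $\pi_1\in[q]$ denote the position in this list. Define $\pi_2$ in the same way with lower and upper exchanged.

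For a vertex of a column, let $\rho$ be its row, except that the head of a black arc gets the row of its tail. For an inner hub, let $\rho=0$. Put $M=2K+1$ and $Q=M(q+1)$. Give the pins the stated values, and elsewhere put
$$a=M\pi_1+\rho,\qquad b=M\pi_2+2K-\rho .$$
These values lie in $[1,Q-1]$, which settles the arcs at pins. Arcs within a column are immediate. A child precedes its parent in both lists, which settles the red arcs.

An arc from an inner hub enters the upper subtree of its join, and an arc to an inner hub comes from the lower subtree. In both cases $\pi_1$ increases and $\pi_2$ decreases. ∎

**The network.** Let $D^+$ be $D$ together with the cycle $\mathsf{LBRT}$, drawn around it. Let $G$ be the planar dual of $D^+$, with the vertex $o$ of the unbounded face deleted. The edges of $G$ correspond to the arcs of $D$.

The terminals $s_1,t_1$ are the bounded faces at $\mathsf{BR}$ and $\mathsf{TL}$. The terminals $s_2,t_2$ are those at $\mathsf{LB}$ and $\mathsf{RT}$. As former neighbours of $o$, all four lie on the outer face of $G$. Put $N=U+1$, let both demands be $d=NQ$, and set
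$$
c=\begin{cases}
N(\Delta a+\Delta b)+\Delta\varepsilon+w&\text{for a red arc,}\\
N(\Delta a-\Delta b)+w&\text{for a blue arc,}\\
0&\text{for a black arc.}
\end{cases}
$$
The capacities are non-negative and polynomially bounded.

**Lemma 3.5.** *The network has an integer 2-commodity flow meeting the demands if and only if the program has an accepting run.*

*Proof.* Orient each dual edge to cross its arc from left to right. By planar duality, the integer circulations in the dual of $D^+$ are exactly the functions $\Delta\varphi$ with $\varphi:V(D)\to\mathbb Z$ and $\varphi(\mathsf L)=0$. A flow from $s_i$ to $t_i$ becomes a circulation when it is returned through $o$. Hence, naming the source and sink of each pair in the appropriate order, solutions correspond to integer functions $\varphi_1,\varphi_2$ with
$$(\varphi_1,\varphi_2)=(Na,Nb)\text{ at the pins},\qquad |\Delta\varphi_1|+|\Delta\varphi_2|\le c\text{ on all arcs of }D. \tag{1}$$

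Substitute
$$\varphi_1=Na+\tfrac12(\varepsilon-\gamma-\eta),\qquad \varphi_2=Nb+\tfrac12(\varepsilon-\gamma+\eta).$$
This is a bijection between integer pairs $(\varphi_1,\varphi_2)$ and integer pairs $(\gamma,\eta)$ satisfying (L2). The condition at the pins becomes (L1). On a black arc, (1) becomes $\Delta\gamma=\Delta\eta=0$. Moreover,
$$
\begin{aligned}
\Delta\varphi_1+\Delta\varphi_2&=c-w-\Delta\gamma&&\text{on red arcs},\\
\Delta\varphi_1-\Delta\varphi_2&=c-w-\Delta\eta&&\text{on blue arcs}.
\end{aligned}\tag{2}
$$
So (1) implies (L3), and Lemma 3.3 gives an accepting run.

Conversely, an accepting run gives a valid labelling with values in $[0,U]$. Then $\Delta\varphi_1$ and $\Delta\varphi_2$ differ from $N\Delta a$ and $N\Delta b$ by at most $U+\frac12<N$. On red and blue arcs, they therefore have the signs of $\Delta a$ and $\Delta b$. By Lemma 3.4, each left-hand side in (2) equals $|\Delta\varphi_1|+|\Delta\varphi_2|$. So (L3) implies (1). ∎

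**Lemma 3.6.** *The graph $G$ has a tree decomposition of width $O(K)$, computable in logarithmic space. If the program has no join, then $G$ is a grid with $2K+2$ rows, with each terminal pair in opposite corners.*

*Proof.* Use the tree of columns. The bag of a column contains all bounded faces of $D^+$ incident with its vertices. The degrees in a column sum to $O(K)$, so there are $O(K)$ such faces. Every arc of $D$ has an end in a column, so every edge of $G$ is covered.

With one type of exception, a face meets only one column, or a column and its parent, or a join column and its two children. Its bags are then connected. The exceptions are the faces bounded by $\mathsf L$, the top of leaf $i$, the hub $\mathsf H_i$, and the bottom of leaf $i+1$. Add each such face to all bags on the path between its two leaves. Each column lies on at most three of these paths, so the width remains $O(K)$.

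Without joins, $D$ is a grid with $2K+1$ rows and, say, $q$ columns, with one pin joined to each of its four sides. The bounded faces of $D^+$ then form a $(2K+2)\times(q+1)$ grid. Its corners are the faces at the four edges of $\mathsf{LBRT}$. ∎

*Proof of Theorem 1.1.* Membership follows from Theorem 2.2. Apply Lemmas 3.2, 3.5 and 3.6 to an instance in which $\mathcal T$ is a path. This gives an equivalent flow instance on a grid with $h=12k+18$ rows. All numbers are polynomially bounded. The construction uses only counting and tree traversals, so it runs in logarithmic space. Both lower bounds now follow from Theorem 2.1. ∎

#### 3.1.3 Reductions for Directed Graphs and Unit Capacities

*Proof of Theorem 1.2.* Membership again follows from Theorem 2.2. For arbitrary $\mathcal T$, the same construction gives a planar network of treewidth $O(k)$ with the terminals on the outer face. Together with Theorem 1.1, this proves both hardness claims for undirected graphs with unary capacities.

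For directed graphs, use the standard replacement of an edge $uv$ of capacity $c$ by new vertices $x,y$ and arcs $ux,vx,xy,yu,yv$ of capacity $c$. Flow can cross this gadget in either direction, and all of it uses $xy$. So the instance is equivalent.

To obtain unit capacities, replace each edge or arc of capacity $c$ by $c$ paths of length two. Both replacements preserve planarity and keep the terminals on the outer face. Each gadget is covered by a copy of a bag containing its two ends, extended by its new vertices. So the widths grow by at most three in total. ∎

### 3.2 Binary Capacities

In this section, the two commodities travel in opposite directions between the same two vertices. A *piece* $H$ is a directed network with an ordered pair $(u,v)$ of distinct terminals. A pair $(p,q)\in\mathbb N_0^2$ is *routable* if $H$ can simultaneously carry $p$ integral units from $u$ to $v$ and $q$ integral units from $v$ to $u$. We may assume that each unit follows a simple path. Let $F_H(p)$ be the largest such $q$, or $-\infty$ if there is none.

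We allow infinite capacities. They can be replaced by $d_1+d_2$ in the final instance.

#### 3.2.1 Gadgets

**Adder Gadget.** Let $H_1,H_2$ be disjoint pieces with terminals $(u,x)$ and $(y,v)$. Add an arc $xy$ of capacity $C$, and arcs $vx$ and $yu$ of infinite capacity. The resulting piece, with terminals $(u,v)$, is denoted $H_1\oplus_C H_2$.

**Lemma 3.7.** *For $0\le p\le C$,*
$$F_{H_1\oplus_C H_2}(p)=F_{H_1}(p)+F_{H_2}(p)+C-p .$$
*For $p>C$, the value is $-\infty$.*

*Proof.* A simple path from $u$ to $v$ traverses $H_1$, the arc $xy$, and $H_2$, in this order. A simple path from $v$ to $u$ has one of three forms:

- the arc $vx$, followed by a path in $H_1$;
- a path in $H_2$, followed by the arc $yu$;
- the path $vxyu$.

Paths of different forms share only arcs of infinite capacity. When $p$ units go from $u$ to $v$, the three forms can therefore carry $F_{H_1}(p)$, $F_{H_2}(p)$ and $C-p$ units, independently, and no more. ∎

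**Slope Gadget.** Let $E_C$ be the piece consisting of one arc of capacity $C$ from the first terminal to the second. Then $F_{E_C}=0$ on $[0,C]$.

For $m\ge1$ and $c\ge0$, put $C=\lfloor c/m\rfloor$. Start with $E_C$ and add a reverse arc of capacity $c-mC$. Then apply $H\mapsto H\oplus_C E_C$ exactly $m$ times. Call the result $S(m,c)$. Let $\overline S(m,c)$ be the same network with its terminals exchanged.

**Lemma 3.8.** *A pair $(p,q)$ is routable in $S(m,c)$ if and only if $mp+q\le c$. Consequently, $F_{\overline S(m,c)}(p)=\lfloor(c-p)/m\rfloor$ for $0\le p\le c$.*

*Proof.* By Lemma 3.7, $F_{S(m,c)}(p)=c-mC+m(C-p)=c-mp$ for $p\le C$, and no larger $p$ is possible. Exchanging the terminals exchanges $p$ and $q$. ∎

**Lemma 3.9.** *The piece $S(m,c)$ has a path decomposition of width 3 in which every bag contains the first terminal and the last bag contains both terminals.*

*Proof.* Use one bag $\{u,x,y,v\}$ for each of the $m$ Adder gadgets, in order. ∎

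#### 3.2.2 Reduction for Directed Graphs

*Proof of Theorem 1.3.* The flow itself is a certificate for membership in NP. For hardness, take a 3-SAT formula on $n$ variables, with no empty or tautological clause. Let $\pi_1,\dots,\pi_n$ be the first $n$ primes, and let $P$ be their product.

As in [16], an integer $p$ represents the assignment that gives variable $j$ the value $p\bmod\pi_j$. Forbid the residues $2,\dots,\pi_j-1$ modulo each $\pi_j$. For each clause, forbid the unique residue, modulo the product of its primes, that falsifies it. This gives polynomially many forbidden classes $r_i\bmod m_i$, with $2\le m_i\le\pi_n^3$.

Let $\nu(p)$ count the indices $i$ with $p\equiv r_i\pmod{m_i}$. By the Chinese remainder theorem, the formula is satisfiable if and only if $\nu(p)=0$ for some $p\in[0,P]$.

Hermite's identity states that $\sum_{j=0}^{m-1}\lfloor(z+j)/m\rfloor=z$ for all integers $z$. Replace the term $j=0$ by the term $j=-1$. With $J_m=\{-1\}\cup[m-1]$, we get
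$$
\sum_{j\in J_m}\left\lfloor\frac{z+j}{m}\right\rfloor=
\begin{cases}z-1&\text{if }m\mid z,\\ z&\text{otherwise.}\end{cases}\tag{3}
$$

Choose $c_i\in[P+1,P+m_i]$ with $c_i\equiv r_i\pmod{m_i}$. Start with $H=E_P$. For every $i$ and every $j\in J_{m_i}$, replace $H$ by $H\oplus_P\overline S(m_i,c_i+j)$. Put
$$\alpha=\sum_i(c_i+m_iP),\qquad \mu=\sum_i(1+m_i).$$
Apply Lemmas 3.7 and 3.8, and (3) with $z=c_i-p$. For $p\in[0,P]$, they give
$$F_H(p)=\sum_i\bigl(c_i-p+m_i(P-p)\bigr)-\nu(p)=\alpha-\mu p-\nu(p).$$

Finally, identify the terminals $(u,v)$ of $H$ with those of a copy of $S(\mu,\mu P)$. Set $s_1=t_2=u$ and $t_1=s_2=v$, with demands $d_1=P$ and $d_2=\alpha$.

**Claim 3.10.** *The demands can be met if and only if the formula is satisfiable.*

*Proof.* A simple path between $u$ and $v$ lies entirely in $H$ or entirely in $S(\mu,\mu P)$. Suppose $p$ units of commodity 1 use $H$. The other $P-p$ units use $S(\mu,\mu P)$, which leaves room there for exactly $\mu p$ units of commodity 2. The largest possible value of commodity 2 is then $F_H(p)+\mu p=\alpha-\nu(p)$. This reaches $d_2$ if and only if $\nu(p)=0$. ◁

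**Claim 3.11.** *The network is planar, has treewidth at most 3, and has pathwidth at most 4.*

*Proof.* The *closure* of a piece is its underlying graph with an edge added between the terminals. The closure of $H_1\oplus_C H_2$ is a subgraph of the graph obtained from the complete graph on $\{u,x,y,v\}$ by gluing on the closures of $H_1$ and $H_2$ along $ux$ and $yv$. Gluing along an edge preserves planarity and treewidth at most 3. By induction, the closures of all our pieces have both properties. The final identification is one more such gluing.

For pathwidth, we maintain a decomposition of $H$ of width at most 4 whose last bag contains its terminals $u,x$. Suppose we attach a piece $\overline S$ with terminals $(y,v)$. Append the bag $\{u,x,y,v\}$. Then append the bags from Lemma 3.9 in reverse order, with $u$ added to each. The first of these contains $y$ and all contain $v$, so the invariant is preserved. At the end, append the bags of $S(\mu,\mu P)$ in reverse order. ◁

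The network has $O(\sum_i m_i^2)$ vertices, and all numbers have polynomially many bits. So the reduction takes polynomial time. ∎

If four distinct terminals are desired, they can be attached to $u$ and $v$ as pendant vertices without affecting Claim 3.11.

#### 3.2.3 Reduction for Undirected Graphs

*Proof of Corollary 1.4.* Take an instance from Theorem 1.3. We let a third commodity fill the unused capacity, so put $b^3=\partial c-b^1-b^2$. The instance has a solution if and only if there are non-negative integer $f^1,f^2,f^3$ with $\partial f^i=b^i$ and $f^1+f^2+f^3=c$.

Replace each arc $uv$ of capacity $c$ by undirected edges $uz$ and $zv$ of capacities $c$ and $2c$, where $z$ is new. Prescribe the net outflow $-(c,c,c)$ at $z$, and add $(c,c,c)$ to the prescribed net outflow at $v$. If $f\in\mathbb Z^3$ flows from $u$ to $z$, then $f-(c,c,c)$ flows from $z$ to $v$. The capacity constraints read
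$$\|f\|_1\le c,\qquad \|(c,c,c)-f\|_1\le2c .$$
By the triangle inequality, they hold if and only if $f\ge0$ and its coordinates sum to $c$. So the two instances are equivalent.

To realise the prescribed outflows, create six new terminals. Join the new $s_i$ to each vertex with positive prescribed outflow of commodity $i$, and the new $t_i$ to each vertex with negative prescribed outflow. Use the absolute values as capacities. Let the demand be the total capacity at $s_i$, which equals that at $t_i$. Commodity $i$ must then saturate all these edges in the intended direction.

The subdivision adds at most one to the pathwidth, and the terminals add at most six. Membership in NP is clear. ∎

## 4 Algorithms

### 4.1 Parameterisation by Treewidth

Consider an undirected instance with two commodities. Merge parallel edges, and let $m\le n^2$ be the number of edges. Put $g^\pm=f^1\pm f^2$. Since $|x|+|y|=\max(|x+y|,|x-y|)$, solutions correspond to pairs $g^+,g^-:E\to\mathbb Z$ that satisfy
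$$\partial g^\pm=b^1\pm b^2,\qquad |g^\pm|\le c, \tag{4}$$
and have the same parity on every edge.

Without the parity condition, (4) consists of two independent single-commodity problems. With two maximum flow computations, we either reject or find integer solutions $g_0^+,g_0^-$ of (4). The next lemma is a proximity argument in the style of Cook et al. [7].

**Lemma 4.1.** *If the instance has a solution, then it has one with $|g^+-g_0^+|\le m$ and $|g^--g_0^-|\le m$ on every edge.*

*Proof.* Take any solution $g^+,g^-$. The difference $g^+-g_0^+$ is an integer circulation. By flow decomposition, it equals $\sum_j\lambda_jC_j$ with at most $m$ terms. Here each $\lambda_j$ is a positive integer, and each $C_j\in\{-1,0,1\}^E$ is a cycle that agrees in sign with $g^+-g_0^+$ on its support. Put
$$\tilde g^+=g_0^++\sum_j(\lambda_j\bmod 2)\,C_j .$$
On every edge, $\tilde g^+$ lies between $g_0^+$ and $g^+$, so it satisfies (4). It is within $m$ of $g_0^+$, and it has the same parity as $g^+$. Treat $g^-$ in the same way. No parity has changed, so the new pair is again a solution. ∎

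*Proof of Theorem 1.5.* By Lemma 4.1, it suffices to look for two circulations $\delta^\pm=g^\pm-g_0^\pm$ with values in $[-m,m]$. For each edge $e$, list the pairs $(\delta^+(e),\delta^-(e))$ in this range that satisfy its capacity and parity conditions. This takes polynomial time, and no large numbers are needed afterwards.

Compute a tree decomposition of width $k=\operatorname{tw}(G)$ in time $n^{O(k)}$ [1]. Make it nice, with an empty root bag and with each edge introduced once. A state records, for each vertex of the bag, the net outflows of $\delta^+$ and $\delta^-$ on the edges introduced in the subtree. There are at most $(2m^2+1)^{2(k+1)}$ states per bag.

An introduced vertex has net outflow $(0,0)$. For an introduced edge, try all pairs in its list. A vertex may be forgotten only with net outflow $(0,0)$. At a join, add the states of the children. A solution exists if and only if the root has a reachable state. The computation takes time $n^{O(k)}$. ∎

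### 4.2 Directed Graphs of Treewidth Two

For $z=(z_1,z_2)\in\mathbb Z^2$, put $z_3=-z_1-z_2$. A *hexagon* is a set $\{z\in\mathbb Z^2: l_i\le z_i\le u_i\text{ for }i\in[3]\}$ with integer bounds. It is non-empty if and only if $l_i\le u_i$ for all $i$ and $\sum_i l_i\le0\le\sum_i u_i$. Hexagons are closed under negation, integer translation and intersection.

**Lemma 4.2.** *The sum $A+B$ of two hexagons is a hexagon. Its bounds can be computed with $O(1)$ additions, subtractions and comparisons.*

*Proof.* Let $A$ and $B$ have bounds $l_i,u_i$ and $l'_i,u'_i$. We have $z\in A+B$ if and only if $A\cap(z-B)$ is non-empty. This hexagon has bounds $\max(l_i,z_i-u'_i)$ and $\min(u_i,z_i-l'_i)$. Expanding the non-emptiness criterion gives a constant number of inequalities. Each compares a constant with the sum of a subset of $z_1,z_2,z_3$. Every such sum is $0$ or $\pm z_j$ for some $j$. ∎

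*Proof of Proposition 1.6.* We solve a more general problem. Each oriented edge has a hexagon of allowed flow vectors, and each vertex $v$ has a prescribed net outflow $b(v)\in\mathbb Z^2$. An arc of capacity $c$ gives the hexagon $\{z\ge0:z_1+z_2\le c\}$. Reversing an edge negates its hexagon. The following rules preserve feasibility.

- Merge parallel edges by orienting them alike and adding their hexagons.
- If $v$ is isolated, check that $b(v)=0$ and delete $v$.
- If $vw$ is the only edge at $v$, check that $b(v)$ lies in its hexagon. Add $b(v)$ to $b(w)$ and delete $v$.
- Suppose $uv$ and $vw$ are the only edges at $v$, with $u\ne w$ and hexagons $A$ and $B$. Replace $v$ by an edge $uw$ with hexagon $A\cap(B-b(v))$, and add $b(v)$ to $b(w)$.

Each rule produces a minor, and every non-empty simple graph of treewidth at most 2 has a vertex of degree at most 2. So linearly many steps decide the instance. Each step increases the maximum bit length by $O(1)$. ∎

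### 4.3 Parameterisation by Treedepth

The *row graph* of a matrix $A$ joins two rows when some column is non-zero in both. Koutecký, Levin and Onn [13] proved that integer feasibility of $Ax=b$, $l\le x\le u$ is FPT parameterised by $\|A\|_\infty$ and the treedepth of the row graph, with $b,l,u$ in binary.

*Proof of Proposition 1.7.* Use one non-negative variable for each commodity and each allowed direction of an edge, and one slack variable per edge. Each variable is bounded by the capacity of its edge. There are $\ell$ conservation equations per vertex and one capacity equation per edge. All coefficients lie in $\{-1,0,1\}$.

In a forest witnessing $\operatorname{td}(G)$, replace each vertex by a path on its $\ell$ equations. Attach the equation of each edge as a leaf below the path of its deeper endpoint. This shows that the row graph has treedepth at most $\ell\cdot\operatorname{td}(G)+1$, so the cited theorem applies. ∎

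## 5 Conclusions

For unary capacities, planarity does not lower the complexity of two-commodity flow parameterised by pathwidth or treewidth. For binary capacities, direction matters: the undirected problem is polynomial for every fixed treewidth, while the directed problem is NP-complete from treewidth 3 onwards.

Some cases remain open. We do not know the complexity of the directed problem with binary capacities at pathwidth exactly 3. Our planar digraphs contain directed cycles, and it would be interesting to extend Theorem 1.2 to acyclic ones. Finally, we do not expect the bound 11 for three undirected commodities to be optimal.
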